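\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
\newcounter{claim}
\newenvironment{claim}{\par\medskip\refstepcounter{claim}\noindent
  (\arabic{claim})\ \itshape}{\par\medskip}
\newcommand{\ov}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}

\title{The minimum number of lines in weakly modular graphs\\
and in graphs of small diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N$ be the number of vertices of a connected graph minus its number of
bridges. Aboulker, Matamala, Rochet and Zamora proved that, with six exceptions,
the graphs built from chordal graphs by substitution and by gluing at vertices
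have at least $N$ lines. We find the exact minimum for all large $N$. It is
$(3\cdot2^{-5/3}+o(1))N^{4/3}$, and the only bridgeless extremal graphs are
balanced complete multipartite graphs. The result holds for all weakly modular
graphs, and for all graphs of diameter at most $\eps N^{1/6}$, a range that is
best possible up to the constant $\eps$. It also holds for metric spaces with
distances $1$ and $2$, which answers a question of Chiniforooshan and Chv\'atal.
\end{abstract}

\section{Introduction}

If $n$ points of the plane are not all collinear, then at least $n$ lines pass
through two of them. This statement makes sense in any metric space $(V,d)$.
Write $[x_1x_2\dots x_k]$ when $d(x_1,x_k)=\sum_{i<k}d(x_i,x_{i+1})$, repeated
points being allowed. Two distinct points $a,b$ \emph{generate} the \emph{line}
\[
\ov{ab}=\{z:\ [zab]\text{ or }[azb]\text{ or }[abz]\},
\]
which is \emph{universal} if it equals $V$. The following is due to Chen and
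Chv\'atal~\cite{CC}.

\begin{conjecture}\label{conj}
A metric space with $n\ge2$ points and no universal line has at least $n$ lines.
\end{conjecture}

Huang~\cite{H} proved that such a space has $\Omega(n^{2/3})$ lines. More is
known for two kinds of spaces. The first are the \emph{$2$-metric spaces}, whose
nonzero distances are $1$ or $2$. Chiniforooshan and Chv\'atal~\cite{ChCh} placed
their least number of lines between $(2^{-7/3}+o(1))n^{4/3}$ and
$(3\cdot2^{-5/3}+o(1))n^{4/3}$, and suggested that the upper bound may be the
truth. Aboulker et al.~\cite{ACHKS} extended the bound $\Omega(n^{4/3})$ to
graphs of constant diameter.

The second are the connected graphs of a given class, with the shortest path
distance. Conjecture~\ref{conj} holds for chordal graphs~\cite{BBC} and for
distance-hereditary graphs~\cite{AK}. Both classes lie in the class $\mathcal C$
of graphs whose $2$-connected prime induced subgraphs are all chordal. Aboulker,
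Matamala, Rochet and Zamora~\cite{AMRZ} proved that all but six connected graphs
$G\in\mathcal C$ satisfy
\begin{equation}\tag{$*$}\label{amrz}
\ell(G)\ge|G|-br(G),
\end{equation}
where $\ell(G)$ counts the lines and $br(G)$ the bridges. Since then,
Conjecture~\ref{conj} has been proved for the larger class of graphs with no
induced house and no hole (induced cycle of length at least five)~\cite{ABMZ}.
Inequality~\eqref{amrz} has been proved, with finitely many exceptions, for
bipartite graphs~\cite{MZ}, locally connected graphs~\cite{MPZ}, and graphs of
diameter two~\cite{M} or three~\cite{MV}.

We replace \eqref{amrz} by the best possible bound whenever its right-hand side
is large. We do so for weakly modular graphs, which include the classes
of~\cite{AMRZ} and~\cite{ABMZ}, and for graphs of small diameter.

\section{Statement of the main theorem}

A connected graph is \emph{weakly modular} (see~\cite{CCHO}) if the following
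holds for every vertex $u$ and every $k\ge1$. If two distinct vertices at
distance $k$ from $u$ are adjacent, or have a common neighbor at distance $k+1$
from $u$, then they have a common neighbor at distance $k-1$ from $u$.

Let
\[
\mu(n)=\min\Big\{\binom k2+\sum_{i=1}^k\binom{n_i}2:\
k\ge1,\ n_i\ge1,\ n_1+\dots+n_k=n\Big\},
\]
and call the complete multipartite graph $K_{n_1,\dots,n_k}$ \emph{optimal} if
its part sizes attain this minimum. For given $k$ the best partition is the
balanced one, with value $k^2/2+n^2/(2k)+O(n)$. So the parts of an optimal graph
have size $(2^{1/3}+o(1))n^{1/3}$, and
\[
\mu(n)=(3\cdot2^{-5/3}+o(1))\,n^{4/3}.
\]
Adding a point to an optimal partition, or removing one, we see that for large
$n$
\begin{equation}\tag{$**$}\label{mu}
\mu(n)\le n^{4/3}\qquad\text{and}\qquad n^{1/3}\le\mu(n)-\mu(n-1)\le2n^{1/3}.
\end{equation}
In a large optimal graph, an edge between parts $P$ and $P'$ generates
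$P\cup P'$, and two vertices $x,y\in P$ generate $(V\sm P)\cup\{x,y\}$. Hence
it has exactly $\mu(n)$ lines. It belongs to $\mathcal C$ and has diameter two.

\begin{theorem}\label{main}
There are $\eps>0$ and $N_0$ with the following property. Let $G$ be a connected
graph with $N=|G|-br(G)\ge N_0$. If $G$ is weakly modular (in particular, if
$G\in\mathcal C$), or if $G$ has diameter at most $\eps N^{1/6}$, then
\[
\ell(G)\ge\mu(N).
\]
If $G$ is also bridgeless, equality holds if and only if $G$ is optimal.
\end{theorem}

The proof goes through an exact answer to the question of~\cite{ChCh}.

\begin{theorem}\label{two}
For large $n$, every $2$-metric space on $n$ points has at least $\mu(n)$ lines,
with equality if and only if it is the metric space of an optimal graph.
\end{theorem}

Chv\'atal~\cite[Conjecture 4]{Chv} conjectured that, among the graphs of given
order with no universal line, some complete multipartite graph has the fewest
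lines. Theorem~\ref{main} confirms this for the graphs it covers. The next
proposition shows that the conclusion does not extend to all graphs, and that
the exponent $1/6$ is exact.

\begin{proposition}\label{sharp}
For every large $n$ there is a connected graph on $n$ vertices with no universal
line (hence no bridge), diameter at most $61n^{1/6}$, and fewer than $\mu(n)$
lines.
\end{proposition}

We do not compute $N_0$. In particular, we do not improve \eqref{amrz} for small
graphs, and we do not settle Conjecture~\ref{conj}.

\section{Preliminaries}

In a metric space with integer distances, a pair at distance $1$ is an
\emph{edge} and a pair at distance at least $2$ is a \emph{non-edge}. We put
\[
I(a,b)=\{z:[azb]\},\qquad A(a,b)=\{z:[zab]\},
\]
so that $\ov{ab}=A(a,b)\cup I(a,b)\cup A(b,a)$. A \emph{geodesic} is a shortest
path. Throughout, $G$ is a connected graph on $n$ vertices, and $U$ is the set of
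its vertices that are not cut-vertices.

The first lemma is known (see~\cite{CCHO}). We include its short proof.

\begin{lemma}\label{hh}
A connected graph with no induced house and no hole is weakly modular. In
particular, so is every connected graph of $\mathcal C$.
\end{lemma}

\begin{proof}
Let $u$ and two vertices $v,w$ at distance $k$ from $u$ violate the definition,
with $k$ minimum. Then $k\ge2$. Take a shortest $v$--$w$ path, other than the
edge $vw$, whose inner vertices are within distance $k-1$ of $u$. It has at least
two inner vertices. If $vw$ is a non-edge, a common neighbor at distance $k+1$
completes a hole. If $vw$ is an edge and there is no hole, the path is $vv'w'w$.
By minimality $v',w'$ have a common neighbor at distance $k-2$ from $u$, which
completes a house. For the last assertion, the house and the holes are
$2$-connected, prime and not chordal.
\end{proof}

\subsection*{Non-edges that generate the same line}

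Pairs that generate the same line were studied in~\cite{ACHKS}. We need a
description in terms of blocks. The \emph{joints} of a non-edge $ab$ are the
vertices that lie on every $a$--$b$ geodesic. Those other than $a$ and $b$ are
\emph{inner}.

\begin{lemma}\label{shape}
Let $ab$ be a non-edge of $G$ and let $H=G[\ov{ab}]$.
\begin{enumerate}[(i)]
\item Each of $A(a,b)$, $I(a,b)$, $A(b,a)$ induces a connected graph, and every
edge of $H$ lies inside one of them. The first and third sets are disjoint, and
meet the second only in $a$ and in $b$ respectively.
\item $d_H(a,z)=d(a,z)$ for every $z\in\ov{ab}$.
\item If $p,q$ are consecutive joints, then $I(p,q)$ induces a block of $H$, of
which only $p$ and $q$ can lie in other blocks. An inner joint lies in exactly
two blocks of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $z$ lies in $A(a,b)$ or in $I(a,b)$, then so does every $z$--$a$ geodesic, and
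similarly at $b$. This gives the connectivity and (ii). Let $r=d(a,b)$. The
function $d(\cdot,b)$ is at least $r+1$ on $A(a,b)\sm\{a\}$ and at most $r-1$ on
$I(a,b)\sm\{a\}$, so no edge joins these sets; the same holds at $b$. The
function $d(\cdot,b)-d(\cdot,a)$ changes by at most $2$ along an edge, and it
equals $r\ge2$ on $A(a,b)$ and $-r$ on $A(b,a)$. This proves (i).

A joint is the only vertex of $I(a,b)$ at its distance from $a$. So (iii) follows
once we know that $G[I(p,q)]$ has no cut-vertex. Delete a vertex from this graph.
Every remaining vertex is still joined to $p$ or to $q$ along a geodesic. If both
$p$ and $q$ remain, they are still joined, as the deleted vertex is not a joint.
\end{proof}

Call a non-edge $ab$ \emph{antipodal} if $G[\ov{ab}]$ is $2$-connected. Then
$A(a,b)=\{a\}$, $A(b,a)=\{b\}$ and $\ov{ab}=I(a,b)$. In this case the non-edges
that generate $\ov{ab}$ are pairwise disjoint, because each end is the unique
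vertex of the line farthest from the other end.

The \emph{string} of a non-edge is the sequence of blocks given by (iii). Two
non-antipodal non-edges with the same line \emph{overlap} if their strings share
a block. Otherwise they are \emph{separated}.

\begin{lemma}\label{pairs}
Let $ab$ and $a'b'$ be distinct non-antipodal non-edges with the same line.
\begin{enumerate}[(i)]
\item If they overlap, then an end of one is an inner joint of the other.
\item If they are separated, their ends can be named so that $[zabb'a']$ for all
$z\in A(a,b)$ and $[abb'a'z]$ for all $z\in A(a',b')$.
\item In both cases, $\{a',b'\}\not\subseteq I(a,b)$ or
$\{a,b\}\not\subseteq I(a',b')$.
\end{enumerate}
Moreover, if $G$ has diameter $D$, the non-edges that overlap a given one have at
most $3D$ ends in total.
\end{lemma}

\begin{proof}
Let $H=G[\ov{ab}]$. Each block of a string contains a cut-vertex of $H$. This
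vertex is one of the two joints in the block, and the other joint is the vertex
of the block farthest from it. So these joints do not depend on the string. A
string passes from one block to the next only through a joint that lies in
exactly two blocks, so its continuation is forced. Hence the strings that share a
block with that of $ab$ are all segments of a single sequence of blocks. As a
string has at most $D$ blocks, they cover at most $3D-2$ consecutive blocks. This
gives (i), the overlapping case of (iii), and the last assertion.

Now let the pairs be separated. The connected set $I(a',b')$ spans no edge of
$I(a,b)$, so by Lemma~\ref{shape}(i) we may assume that it lies in $A(b,a)$. Then
the connected set $A(a,b)\cup I(a,b)$ spans no edge of $I(a',b')$, and we may
assume that it lies in $A(b',a')$. For $z\in A(a,b)$ we thus have $[zb'a']$. A
$z$--$b'$ geodesic lies in $A(b',a')$, hence in $H$, so it passes through $a$ and
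$b$. The other half of (ii) is symmetric, and (iii) follows.
\end{proof}

We say that $G$ is \emph{$\lambda$-thin} if, for every non-antipodal non-edge
$ab$ inside $U$, the non-edges inside $U$ that overlap $ab$ (including $ab$) have
at most $\lambda$ ends in total. So a graph of diameter $D$ is $3D$-thin. The
next lemma plays the role that Lemma~1 of~\cite{BBC} plays for chordal graphs.

\begin{lemma}\label{wm}
Every weakly modular graph is $2$-thin.
\end{lemma}

\begin{proof}
Let $ab$ and $xy$ be non-edges that generate $L$, where $x$ is an inner joint of
$ab$. By Lemma~\ref{pairs}(i), it suffices to show that $x$ is a cut-vertex of
$G$. Put $K=A(x,y)$ and $h=d(\cdot,y)$. One of the two blocks of $G[L]$ at $x$
lies in $K$, so $K\neq\{x\}$. The neighbors in $L$ of a vertex of $K\sm\{x\}$ lie
in $K$. So we are done unless some $z\in K\sm\{x\}$ has a neighbor $w\notin L$.
Choose such a $z$ with $h(z)$ minimum. Note that if $t\in K$, then every neighbor
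$t'$ of $t$ with $h(t')=h(t)+1$ is in $K$.

Thus $h(w)\le h(z)$. If equality holds, $z$ and $w$ have a common neighbor $w'$
with $h(w')=h(z)-1$. As $w\notin K$, we have $w'\notin K$, and so $w'\notin L$.
Replacing $w$ by $w'$, we may assume that $h(w)=h(z)-1$.

Let $z'\in K$ follow $z$ on a geodesic to $x$. By weak modularity, $w$ and $z'$
have a common neighbor $t$ with $h(t)=h(z)-2$. Again $t\notin K$, so the choice
of $z$ forces $z'=x$, and $t\in I(x,y)$. Now $z$ and $t$ are neighbors of $x$ in
its two different blocks, both of which belong to the string of $ab$. Hence
their common neighbor $w$ lies on an $a$--$b$ geodesic, contrary to $w\notin L$.
\end{proof}

Thinness does not limit the number of separated pairs. We will see that those
with a common end produce many other lines. Let $X\subseteq U$, and let $r$ be a
positive function on $X$ with $d(a,a')\le r(a)+r(a')$ for all $a,a'\in X$. A pair
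$aa'$ of $X$ is \emph{split} if $d(a,a')=r(a)+r(a')$ and, for some vertex $v$,
the pairs $av$ and $a'v$ are separated non-edges with the same line. Then
$[ava']$ by Lemma~\ref{pairs}(ii).

For each split pair, choose arbitrarily which end is called $a$, a vertex $v$ as
above, and a neighbor $a^-$ of $a$ in $I(a,v)$. Put $\Lambda(aa')=\ov{a^-a'}$ if
$aa'$ is antipodal, and $\Lambda(aa')=\ov{aa'}$ otherwise.

\begin{lemma}\label{split}
If a split pair $aa'$ is antipodal, then $\Lambda(aa')=I(a^-,a')\cup\{a\}$. If
$G$ is $\lambda$-thin and $\lambda\ge2$, then $\Lambda$ takes each value at most
$\lambda^2$ times.
\end{lemma}

\begin{proof}
Let $aa'$ be antipodal. By Lemma~\ref{pairs}(ii),
$A(a,v)\subseteq A(a,a')=\{a\}$, and likewise $A(a',v)=\{a'\}$. If $[a^-a'z]$,
then $[va'z]$, so $z=a'$. If $[za^-a']$, then a $z$--$a^-$ geodesic lies in
$A(v,a')\sm\{v\}\subseteq\ov{av}\sm\{v\}$. By Lemma~\ref{shape}(i) it stays in
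$I(a,v)$, so $z\in\{a^-,a\}$. This proves the formula.

Two vertices of $I(a^-,a')$ are at distance at most $d(a^-,a')$, and $a'$ is the
only one at distance $d(a,a')$ from $a$. So $aa'$ is the unique farthest pair of
$\Lambda(aa')$, and $\Lambda$ is injective on antipodal split pairs.

Two non-antipodal split pairs $aa'$, $bb'$ with the same line are not separated,
since $[aa'b'b]$ would give $d(a,b)>r(a)+r(b)$. So they overlap. Each value is
therefore taken at most $1+\binom\lambda2\le\lambda^2$ times.
\end{proof}

\subsection*{Lines that meet a clique}

The next lemma is an expansion argument in the hypercube. It is what takes us
beyond the estimates of~\cite{ChCh}.

\begin{lemma}\label{cube}
In an $n$-point metric space with integer distances, let $Q$ be a clique and let
$R$ be disjoint from $Q$. Let $P\subseteq R\times Q$ be a set of pairs, all at
the same distance $j$, such that $\ov{wx}\ne\ov{w'x}$ for distinct
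$(w,x),(w',x)\in P$. If the pairs of $P$ generate $m$ lines, then
$|P|\le2m+2|R|\sqrt n$.
\end{lemma}

\begin{proof}
Put $S(w)=\{x\in Q:d(w,x)\ne j\}$. For $(w,x)\in P$ we have $x\notin S(w)$ and
$\ov{wx}\cap Q=S(w)\cup\{x\}$. Join $w$ to the line $\ov{wx}$ by an edge labeled
$x$. This gives a simple bipartite graph in which the edges at any node have
distinct labels. Repeatedly delete lines of degree at most $2$ and points of
degree at most $2\sqrt n$. If the inequality fails, a nonempty graph remains. Fix
a point $w$ in it.

Walk from $w$ along edges labeled $x,x',y,y'$ to a point $w''$, where $x'\ne x$,
$y\ne x'$ and $y'\notin\{x,y\}$. After two steps the set $S$ has gained $x$ and
lost $x'$, so $y\notin S(w)\cup\{x\}$. Hence $S(w'')\sm S(w)=\{x,y\}$. There are
more than $2\sqrt n(2\sqrt n-1)\ge2n$ choices of $(x,y)$. They give more than $n$
distinct points $w''$, a contradiction.
\end{proof}

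\begin{lemma}\label{anti}
If $\ell(G)\le n^{4/3}$, then $G$ has $o(n^2)$ antipodal non-edges.
\end{lemma}

\begin{proof}
Suppose that $n^{0.95}\cdot n$ of them are at distance $2$. Repeatedly discard
all the pairs at a vertex that lies in fewer than $n^{0.95}/3$ remaining pairs,
and all the pairs of a line generated by fewer than $n^{2/3-0.05}/3$ remaining
pairs. Some pair survives. Let $Q$ contain one end of each surviving pair that
generates its line. The ends of one such pair are common neighbors of the ends of
any other, so $Q$ is a clique. At least $n^{5/3-0.1}/9$ surviving pairs meet $Q$,
and those with a common end generate distinct lines. Lemma~\ref{cube} bounds
their number by $2n^{4/3}+2n^{3/2}$, a contradiction for large $n$.

For larger distances, call a non-edge $xx'$ a \emph{cross pair} if there are
distinct antipodal non-edges $xy$ and $x'y'$ with the same line. Then
$y\in A(x',x)$ and $y'\in A(x,x')$, so $xx'$ is not antipodal. Distinct cross
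pairs generate distinct lines. Otherwise, by Lemma~\ref{pairs}(iii) and symmetry,
one of them is $xx'$ and the other has an end $e\in A(x,x')\sm\{x\}$. By
Lemma~\ref{shape}(ii) some $e$--$y$ geodesic lies in $\ov{xx'}$, so it passes
through $x$. This contradicts $A(x,y)=\{x\}$.

So there are at most $n^{4/3}$ cross pairs, and at most $2n^{5/6}$ vertices lie
in more than $\sqrt n$ of them. Let $xy$ be an antipodal non-edge that avoids
these vertices, with $d(x,y)\ge3$. For every other non-edge $x'y'$ generating
$\ov{xy}$, one of $xx'$, $yx'$ is a cross pair. Thus at most $1+2\sqrt n$
non-edges generate $\ov{xy}$. In all, there are $O(n^{11/6})$ antipodal non-edges
at distance at least $3$.
\end{proof}

\subsection*{Sets of diameter two}

Let $(V,d)$ have integer distances. The \emph{type} of a point $v$ is the vector
$(d(v,z)\bmod2)_{z\in V}$, and distinct points of the same type are \emph{twins}.
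The line of an edge $xv$ is the set of coordinates in which the types of $x$ and
$v$ differ. So two distinct edges $xv$, $xv'$ generate the same line if and only
if $v$ and $v'$ are twins.

Let $X\subseteq V$ have diameter at most $2$. The line of a non-edge of $X$ meets
$X$ in its ends and their common neighbors. Twins in $X$ are at distance $2$ from
each other and at equal distances from every other point of $X$. The following is
essentially part of~\cite[Lemma 2]{ChCh}.

\begin{lemma}\label{twin}
Let $v,v'\in X$ be twins. A pair of $X$ generates a line that contains $v$ but
not $v'$ if and only if it is a non-edge $vy$ with $y\ne v'$. No other pair of
$X$ generates the line of such a non-edge.
\end{lemma}

\begin{proof}
The line of a pair that avoids $v$ and $v'$ contains both or neither. The line of
an edge $vy$ contains $v'$, and the line of a non-edge $vy$ with $y\ne v'$ does
not. In the last case, $y$ is the only point of $\ov{vy}\cap X$ at distance $2$
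from $v$.
\end{proof}

\begin{lemma}\label{types}
Fix $\delta>0$. Suppose that $(V,d)$ has $n$ points and at most $n^{4/3}$ lines,
and that $X$ has diameter at most $2$ and $|X|\ge\delta n$. Then the points of
$X$ have $o(n)$ types.
\end{lemma}

\begin{proof}
We first find a large clique. Put $\Delta_j=n^{1-j/20}$. Let $j\le20$ be the
largest integer for which some $X'\subseteq X$ has at least $\delta n/4^j$
points, each in at most $\Delta_j$ non-edges of $X'$. Note that $j\ge0$. If
$j=20$, then $X'$ contains a clique of linear size.

Let $j<20$, and let $Y\subseteq X'$ with $|Y|\ge|X'|/2$. By the choice of $j$, at
least half the points of $Y$ lie in more than $\Delta_{j+1}$ non-edges of $Y$. So
some line $L$ is generated by $k$ non-edges of $Y$, where
\[
k\ge\frac{|Y|\Delta_{j+1}}{4n^{4/3}}=\Omega(\Delta_jn^{-23/60}).
\]
These non-edges are disjoint, and each end of one of them is adjacent to all
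points of $L\cap Y$ outside that non-edge. Select one end of each, and delete
from $Y$ their $2k$ ends and the at most $2\Delta_j$ points of $Y\sm L$. We have
selected $k$ points and deleted $O(kn^{23/60})$. Start from $Y=X'$ and repeat
this while $|Y|\ge|X'|/2$. The selected points form a clique of size
$\Omega(n^{37/60})$.

In both cases $X$ contains a clique $Q$ of size $\lceil n^{0.6}\rceil$. Let $R$
contain one point of $X\sm Q$ of each type that occurs there. Lemma~\ref{cube}
applies to the pairs of $R\times Q$ at distance $1$, and also to those at
distance $2$. So $|R||Q|\le4n^{4/3}+4|R|\sqrt n$, and $|R|+|Q|=O(n^{11/15})$.
\end{proof}

We can now deduce Theorem~\ref{two}. As in~\cite{ChCh}, we use Tur\'an's
theorem~\cite{T}: among the graphs of given order with no clique of size $q+1$,
the balanced complete $q$-partite graph is the unique one with fewest non-edges.

\begin{proof}[Proof of Theorem~\ref{two}]
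Suppose that the space has at most $\mu(n)$ lines. Let $V_1$ be the set of points
with at least two twins, and let $\beta=n-|V_1|$. By Lemma~\ref{types},
$\beta=o(n)$. Let $Q$ be a largest clique of $V_1$, let $q=|Q|$, and let $e$ be
the number of non-edges inside $V_1$.

By Lemma~\ref{twin}, a non-edge that meets $V_1$ is the only pair generating its
line. The line of an edge of $Q$ meets $Q$ in that edge alone. So the edges of
$Q$ and the non-edges of $V_1$ generate $\binom q2+e$ lines. Tur\'an's theorem
gives $\binom q2+e\ge\mu(n-\beta)$. Since $e\le n^{4/3}$, it also gives
$q\ge n^{2/3}/3$.

Let $R$ contain one point of each type outside $V_1$, so that $|R|\ge\beta/2$.
The pairs of $R\times Q$ generate none of the lines just counted. Indeed, if an
edge $bx$ with $b\in R$ and $x\in Q$ generated the line of an edge of $Q$, that
edge would be $xx'$ with $x'$ a twin of $b$, which is impossible. The non-edges
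of $R\times Q$ give one new line each, and Lemma~\ref{cube} applies to the edges.
We get at least $|R|(q-2\sqrt n)/2\ge\beta n^{2/3}/13$ new lines. By \eqref{mu},
the space has at least $\mu(n)-2\beta n^{1/3}+\beta n^{2/3}/13$ lines.

Hence $\beta=0$ and $\binom q2+e=\mu(n)$. By the uniqueness in Tur\'an's theorem,
the edges form an optimal graph.
\end{proof}

\section{Proof of Theorem~\ref{main}}

There are four parts. We remove the bridges, find a vertex of linear degree,
build a dense core $W$ of diameter two, and show that a vertex outside $W$ costs
more lines than it saves. We fix $\eps$ small and then take $N_0$ large. The
letter $c$ denotes positive absolute constants, independent of $\eps$, which may
change from one occurrence to the next.

\subsubsection*{Part 1: removing the bridges.}

Contracting a bridge does not increase the number of lines, because every line of
the contracted graph is the image of a line of the original
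one~\cite[Section~4, Part~1]{AMRZ}. It does not increase the diameter, and it
leaves $N$ and the other blocks unchanged. A connected graph is weakly modular
exactly when its blocks are. So we may assume that $G$ is bridgeless and $n=N$.
We assume that $\ell(G)\le\mu(n)$, and we must show that $G$ is optimal.

By Lemmas~\ref{pairs} and~\ref{wm}, $G$ is $\lambda$-thin for
$\lambda=3\eps n^{1/6}$. We can build $G$ from any one block $D$ by attaching the
other blocks in turn. Each of them adds at least two vertices and at most one
cut-vertex. Hence:

\begin{claim}\label{cut}
For every block $D$ of $G$, there are at most $(n-|D|)/2$ cut-vertices. In
particular, $|U|\ge n/2$.
\end{claim}

\subsubsection*{Part 2: a vertex of linear degree.}

\begin{claim}\label{degree}
Some vertex has at least $n/16$ neighbors in $U$.
\end{claim}

Suppose not, and put $u=|U|$. Then $U$ spans at most $un/32\le u^2/16$ edges. For
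$a\in U$, let $r(a)$ be the least integer such that more than $u/2$ vertices of
$U$ are within distance $r(a)$ of $a$. Any two such balls meet, so
$d(a,a')\le r(a)+r(a')$. Call a pair $ab$ of $U$ \emph{long} if
$d(a,b)\ge\max(r(a),r(b))$. These pairs take the place of the pairs longer than
half the diameter used in~\cite{ACHKS}.

Order $U$ by nondecreasing $r$. The $i$th vertex forms a long pair with at least
$i-u/2$ earlier vertices, so there are at least $u^2/8$ long pairs. By
Lemma~\ref{anti}, at least $cn^2$ of them are non-antipodal non-edges. As
$\ell(G)\le n^{4/3}$, at least $cn^2$ of these share their line with at least
$cn^{2/3}$ others. Let $ab$ be such a pair. At most $\lambda^2=o(n^{2/3})$ of
those others overlap it. Let $a'b'$ be one that is separated from it, with the
ends named as in Lemma~\ref{pairs}(ii). Then
\[
r(a)+r(a')\ge d(a,a')=d(a,b)+d(b,b')+d(b',a')\ge r(a)+d(b,b')+r(a').
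\]
So $b=b'$, and $aa'$ is split with respect to $U$ and $r$. It follows that one
end of $ab$ lies in at least $cn^{2/3}$ split pairs. This holds for $cn^2$ pairs
$ab$, hence for at least $cn$ vertices. So there are at least $cn^{5/3}$ split
pairs. Lemma~\ref{split} gives $\ell(G)\ge cn^{4/3}/\eps^2$, which is impossible
for small $\eps$. This proves~(\ref{degree}).

\subsubsection*{Part 3: the core.}

Let $X\subseteq U$ be the set of neighbors given by (\ref{degree}). It has
diameter at most $2$, so its vertices have $o(n)$ types by Lemma~\ref{types}.
Thus all but $o(n)$ of them have two twins in $X$, and by Lemma~\ref{twin} the
set $X$ contains $o(n^2)$ non-edges. Choose $W_0\subseteq X$ of size $w\ge n/32$
such that each vertex of $W_0$ is adjacent to all but $o(n)$ vertices of $W_0$.

Let $W\supseteq W_0$ be the set of vertices of $G$ with at least $0.9w$ neighbors
in $W_0$. Put $B=V(G)\sm W$ and $\beta=|B|$. Two vertices of $W$ have at least
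$0.8w$ common neighbors in $W_0$. So $W$ has diameter at most $2$ and lies in one
block. By (\ref{cut}), $|B\cap U|\ge\beta/2$.

For $b\in B$, let $\rho(b)$ be the largest integer such that more than $0.1w$
vertices of $W_0$ are at distance at least $\rho(b)$ from $b$. Then
$\rho(b)\ge2$, and at least $0.9w$ vertices of $W_0$ are at distance at most
$\rho(b)$ from $b$. Every vertex of $W$ has a neighbor of each of these two
kinds. Therefore:

\begin{claim}\label{rho}
For $b,b'\in B$ and $x\in W$, we have $|d(b,x)-\rho(b)|\le1$ and
$d(b,b')\le\rho(b)+\rho(b')$.
\end{claim}

If some vertex of $W$ is at distance $\rho(b)-1$ from $b$, choose one, in $W_0$
if possible, and call it $f(b)$. Let $Z$ be the set of chosen vertices, so that
$|Z|\le\beta$. A pair $(b,v)\in(B\cap U)\times W_0$ is \emph{good} if
\begin{itemize}
\item $d(b,v)=\rho(b)$,
\item $v$ is adjacent to $f(b)$, in case $f(b)$ is defined, and
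\item $v$ has a twin $v'\in W_0$ with $d(b,v')=\rho(b)$.
\end{itemize}

\begin{claim}\label{many}
There are at least $c\beta n$ good pairs.
\end{claim}

Fix $b\in B\cap U$. If $f(b)\in W_0$, it is adjacent to at least $0.1w-o(n)$
vertices of $W_0$ at distance at least $\rho(b)$ from $b$, and these are at
distance exactly $\rho(b)$. Otherwise at least $0.9w$ vertices of $W_0$ are at
distance exactly $\rho(b)$, and at most $0.1w$ of them fail the second condition.
The third condition excludes at most one vertex of each type. This
proves~(\ref{many}).

\begin{claim}\label{good}
The line of a good pair $(b,v)$ is not generated by any pair of $W$. If it is
generated by a good pair $(b_1,v_1)$, then $v_1=v$.
\end{claim}

The line $\ov{bv}$ contains $v$ but not $v'$, since $d(v,v')=2$ and
$d(b,v)=d(b,v')\ge2$. By Lemma~\ref{twin}, a pair of $W$ that generates it is a
non-edge $vy$. But then $y\in\ov{bv}$ forces $d(b,y)=\rho(b)\pm2$, contrary
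to~(\ref{rho}).

Suppose that $\ov{b_1v_1}=\ov{bv}$ and $v_1\ne v$. Then $v_1\neq v'$, so
$d(v_1,v)=d(v_1,v')$. As the line contains only one of $v$ and $v'$, their
distances to $b_1$ differ. These distances have the same parity, so by
(\ref{rho}) they are $\rho(b_1)-1$ and $\rho(b_1)+1$. Then $\ov{b_1v_1}$ contains
both $v$ and $v'$ if $d(v_1,v)=1$, and neither if $d(v_1,v)=2$. This
contradiction proves~(\ref{good}).

\subsubsection*{Part 4: the vertices outside the core.}

Call a line \emph{new} if no pair of $W\sm Z$ generates it.

\begin{claim}\label{new}
There are at least $c\beta n^{1/3}/\eps$ new lines.
\end{claim}

Put $t=\eps n^{2/3}$, and group the good pairs according to their lines. If at
least half of the good pairs lie in groups of size at most $t$, then
(\ref{many}) and (\ref{good}) give $c\beta n/t$ new lines, as required.

Otherwise, at least $c\beta$ vertices $a\in B\cap U$ belong to a good pair
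$(a,v)$ whose group has more than $t$ members. By (\ref{good}), these members
have the form $(a',v)$. They share an end, so they are not antipodal, and at most
$\lambda$ of them overlap $av$. For each of the others, $[ava']$ holds, so the
pair $aa'$ is split with respect to $B\cap U$ and $\rho$. We obtain at least
$c\beta t$ split pairs $aa'$, each with a vertex $v$ such that $(a,v)$ and
$(a',v)$ are good.

To define $\Lambda(aa')$, we use this vertex $v$. We name the ends so that $f(a)$
is defined if either of $f(a)$, $f(a')$ is. In that case $f(a)\in I(a,v)$, and we
choose $a^-\in I(a,f(a))$. By Lemma~\ref{split}, we get at least
$c\beta t/\lambda^2\ge c\beta n^{1/3}/\eps$ distinct lines. It remains to show
that each such line $\Lambda=\Lambda(aa')$ is new.

The line $\Lambda$ contains $a$ and $a'$. By (\ref{rho}) and Lemma~\ref{split},
$\Lambda\cap W\subseteq I(a,a')$. Suppose that $\Lambda=\ov{xy}$ with
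$x,y\in W\sm Z$. If $d(a,x)=d(a,y)$, then also $d(a',x)=d(a',y)$. So $a$ and $a'$
are both common neighbors of $x$ and $y$, although $d(a,a')\ge4$. Hence
$d(a,x)\ne d(a,y)$. One of $x,y$ is therefore at distance $\rho(a)-1$ from $a$ or
at distance $\rho(a')-1$ from $a'$. So $f(a)$ is defined.

By our choices, $I(f(a),a')\subseteq\Lambda$ and $d(f(a),a')=\rho(a')+1$. So
$\Lambda$ contains all neighbors of $f(a)$ within distance $\rho(a')$ of $a'$,
and at least $0.8w$ of these lie in $W_0$. The line of an edge of $W$ misses the
common neighbors of its ends, so it contains at most $0.2w$ vertices of $W_0$.
Thus $xy$ is a non-edge. Since $a\in\ov{xy}$, the distances from $a$ to $x$ and
$y$ are $\rho(a)-1$ and $\rho(a)+1$, in some order. The vertex $f(a)$ lies in
$\ov{xy}\cap Z$, so it is adjacent to both $x$ and $y$. This is impossible, as
$d(a,f(a))=\rho(a)-1$. This proves~(\ref{new}).

\medskip
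The pairs of $W\sm Z$ generate at least $\mu(n)-4\beta n^{1/3}$ lines. If
$\beta>n/4$, this number is negative. If $\beta\le n/4$, the bound follows from
\eqref{mu} and Theorem~\ref{two}, because $W\sm Z$ is a $2$-metric space on at
least $n-2\beta$ points whose lines are traces of lines of $G$. With (\ref{new})
we obtain
\[
\mu(n)\ge\ell(G)\ge\mu(n)+(c/\eps-4)\beta n^{1/3}.
\]
For small $\eps$ this forces $\beta=0$. So $G$ has diameter at most $2$, and it
is optimal by Theorem~\ref{two}. This completes the proof of
Theorem~\ref{main}.\qed

\section{Proof of Proposition~\ref{sharp}}

Let $k=\lfloor\sqrt n\rfloor$ and $h=\lceil30n^{1/6}\rceil$, and let $S$ be an
optimal graph on $n-4kh$ vertices. Add $k$ \emph{legs}. Each leg consists of four
paths, called \emph{rails}, one of each color in $\mathbb Z_4$. The vertices of a
rail have \emph{heights} $1,\dots,h$ in order. Join every vertex of height $1$ to
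all of $S$, and to all vertices of height $1$ of other colors. Within each leg,
join the vertices of height $h$ that have consecutive colors.

A vertex of height $p$ is at distance $p$ from every vertex of $S$. Consider two
vertices of heights $p$ and $q$. On the same rail their distance is $|p-q|$. In
different legs it is $p+q$ if their colors agree, and $p+q-1$ otherwise. On
different rails of one leg it is
\[
\min(p+q-1,\ 2h+j-p-q),
\]
where $j\in\{1,2\}$ is the cyclic distance between the colors. So the diameter is
$2h\le61n^{1/6}$. For vertices of different colors, the distance lies strictly
between $|p-q|$ and $p+q$. We now go through the four kinds of pairs.

\medskip\noindent\textbf{Case 1:} two vertices of $S$.
These pairs generate $\mu(n-4kh)$ lines, none of which contains all of $S$.

\medskip\noindent\textbf{Case 2:} a vertex $s\in S$ and a vertex $x$ of height
$p$. The line consists of all rails of the color of $x$, together with $s$ if
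$p\ge2$, or with the part of $s$ if $p=1$. There are at most $8n$ such lines, and
none is universal.

\medskip\noindent\textbf{Case 3:} two vertices of one leg.
There are at most $8kh^2=o(n)$ such pairs. If the rails differ, the line misses
$S$. If the vertices have heights $p<q$ on one rail, take the vertex $z$ of height
$h+1-p$ on the rail of opposite color in that leg. It is at distance $h$ from the
vertices of heights $p$ and $p+1$ on the first rail, and it lies on no geodesic
between two vertices of that rail. So the line misses $z$.

\medskip\noindent\textbf{Case 4:} vertices $x,y$ of heights $p,q$ in different
legs. The line misses $S$ if the colors differ, and it misses the other rails of
the same color if they agree. We claim that it depends only on the two rails and
on which of $p,q$ equal $1$ or $h$. It contains both rails. Let $z$ be another
vertex, of height $r$, where $r=0$ for $z\in S$.

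Suppose that $z$ is in neither leg. Each distance among $x,y,z$ is then a sum of
two heights minus $0$ or $1$, the choice being independent of $p$ and $q$. So
$[xzy]$ does not depend on $p,q$. Also $[zxy]$ does not depend on $q$ and requires
$p=1$, and symmetrically for $[zyx]$.

Suppose that $z$ is on another rail of the leg of $x$. Then $[zyx]$ fails. So
$z\in\ov{xy}$ if and only if $d(x,z)=|d(z,y)-d(x,y)|=|r-p+e|$, where
$e\in\{-1,0,1\}$ depends only on the colors. This condition does not involve $q$.
For $1<p<h$ it holds exactly when $r=1$ and $e=-1$, or when $r=h$, $e=1$ and the
colors of $x$ and $z$ are consecutive. The leg of $y$ is symmetric. This proves
the claim, so Case~4 gives at most $9\binom{4k}2\le72n$ lines.

\medskip
The graph therefore has no universal line, and it has at most
$\mu(n-4kh)+(80+o(1))n$ lines. By \eqref{mu},
$\mu(n)-\mu(n-4kh)\ge(120-o(1))n$. So it has fewer than $\mu(n)$ lines when $n$
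is large.\qed

\end{document}
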